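\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hp}{\widehat{\mathfrak p}}
\newcommand{\hK}{\widehat K}
\newcommand{\cB}{\mathcal B}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\oU}{\overline U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

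\title{Filling the Lightcone with the Twin Building\\ of a Kac--Moody Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a symmetrizable generalized Cartan matrix and let $K$ be the unitary form of its complex or split real Kac--Moody group. For hyperbolic $A$ over $\C$, Carbone, Feingold and Freyn embedded the twin building $K$-equivariantly in the lightcone of the compact real form of the Lie algebra. We prove that the image is dense in the lightcone, and that after completion the embedding becomes a homeomorphism onto the entire timelike hyperboloid. More generally, for every symmetrizable $A$ we construct a completion $\hK$ of $K$ and show that the conjugates of the open Tits cone form an open convex cone $\Omega$ in a Hilbert completion of the Hermitian part of the algebra. The cones $\pm\Omega$ are disjoint unions of dense copies of the two buildings, and every positive copy is twinned with every negative one. The action of $\hK$ on $\Omega$ is proper and polar. For indecomposable $A$, no open set larger than $\Omega\cup-\Omega$ is covered by conjugates of the Cartan subalgebra. In hyperbolic type we obtain a polar action on infinite-dimensional hyperbolic space whose orbit space is the Coxeter simplex.
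\end{abstract}

\section{Introduction}

Every Hermitian matrix can be diagonalized by a unitary matrix. The same holds for the Cartan decomposition $\fg=\fk\oplus\fp$ of a semisimple Lie algebra: the conjugates of a Weyl chamber cover $\fp$. Geometrically, the spherical building is the whole unit sphere of $\fp$ (see Mitchell~\cite{Mitchell}). This statement has two halves. The building embeds, and it fills the space in which it is embedded.

Both halves are known in affine type. Kramer~\cite{Kramer} embedded the twin building of type $A_n^{(1)}$ in the affine algebra. Terng~\cite{Terng} showed that the gauge action of $H^1$-loops on $L^2$-connections is polar and has isoparametric principal orbits. Freyn~\cite{Freyn} identified the space of connections with one half of a \emph{twin city}. This consists of two families of buildings, each member of one family being twinned with each member of the other.

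In hyperbolic type the first half is due to Carbone, Feingold and Freyn~\cite[Theorem~6.1]{CFF}. The target of their embedding is, by definition, the union of the $K$-conjugates of a finite-dimensional hyperboloid in the Cartan subalgebra. Their theorem does not say how much of the lightcone this union occupies, and they leave further questions on polar actions open~\cite[Section~9]{CFF}. Freyn, Hartnick, Horn and K\"ohl~\cite{FHHK} realized the twin building of a split real group of symmetrizable indefinite type as the causal boundary of a symmetric space. K\"ohl and Vock~\cite{KV} extended these symmetric spaces to the affine, complex and almost split cases. Both papers work with minimal groups, and the directions occurring in the causal boundary are again those lying in conjugates of the standard flat.

The purpose of this paper is to prove the second half for every symmetrizable type. To our knowledge, neither the filling statement nor the density of the building was known for any algebra of indefinite type. The classical proofs rely on compactness of $K$ in finite type and on holonomy in affine type, and neither tool is available here.

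We use instead several ideas from elsewhere. The unitary structure, the moment map and the inequality of Lemma~\ref{KP} are due to Kac and Peterson~\cite{KP}. Completions of unitary forms acting on Hilbert spaces were studied by Suto~\cite{Suto}. Invariant cones defined by support functions are surveyed by Neeb~\cite{Neeb}. The use of the Toda flow to diagonalize matrices is classical; see Deift, Nanda and Tomei~\cite{DNT}. Section~\ref{s:codist} uses a matrix version of Pickrell's formal completion and its Birkhoff decomposition~\cite{Pickrell}.

\subsection{Summary of results}

Let $\fp$ be the space of Hermitian elements of a complex or split real symmetrizable Kac--Moody algebra. Let $\fa\subset\fp$ be the real Cartan subalgebra and $X^\circ\subset\fa$ the interior of the Tits cone. We complete $\fp$ to a Hilbert space $\hp$, and $K$ to a group $\hK$ in the strong operator topology. Theorem~\ref{main} says that
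\[
\Omega=\hK\cdot X^\circ
\]
is an open convex cone in $\hp$, homeomorphic to the cone over the completed building, and that the original building is dense in it. The action of $\hK$ on $\Omega$ is proper and polar, and $\pm\Omega$ carry the structure of a twin city. Theorem~\ref{sharp} shows that the result is optimal for indecomposable $A$ of infinite type. The completion cannot be omitted, and $\Omega\cup-\Omega$ is exactly the interior of $\hK\cdot\fa$.

For hyperbolic $A$, the cone $\Omega$ is a whole component of the set of timelike vectors (Theorem~\ref{hyp}). Thus every timelike vector is conjugate into $\fa$, and the image of the embedding of~\cite{CFF} is dense in the timelike hyperboloid.

The proof rests on two observations. First, the Toda flow preserves the finite-dimensional subspaces of $\fp$ obtained by bounding the height of the roots. Although it moves in imaginary root directions, which do not exponentiate in $K$, it stays in the closure of a $K$-orbit. Second, highest weight modules supply enough compactness to pass from approximate to exact conjugacy.

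\section{Kac--Moody algebras, groups and their completions}

\subsection{Kac--Moody algebras}

Our reference is~\cite{Kac}. Let $\F$ be $\R$ or $\C$, and let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix of size $\ell$. Let $(\fa,\{\alpha_i\},\{h_i\})$ be a real realization of $A$. Let $\fg$ be the Kac--Moody algebra over $\F$, with Cartan subalgebra $\fh=\fa\otimes\F$, generators $e_i,f_i$, roots $\Phi$ and Weyl group $W=\la w_i\ra$. We fix the standard invariant form $(\cdot,\cdot)$, for which $(h_i,\cdot)$ is a positive multiple of $\alpha_i$, and use it to identify $\fa$ with $\fa^*$.

Let $x\mapsto x^*$ be the conjugate linear anti-involution which fixes $\fa$ pointwise and has $e_i^*=f_i$. Put
\[
\fk=\{x\mid x^*=-x\},\qquad \fp=\{x\mid x^*=x\},\qquad \fp_\alpha=\fp\cap(\fg_\alpha+\fg_{-\alpha}).
\]
For $\F=\C$, multiplication by $\sqrt{-1}$ is an isometry from $\fp$ onto the compact real form $\fk$ with the form $-(\cdot,\cdot)$ used in~\cite{CFF}. We write $x=x_0+\sum_{\alpha\in\Phi}x_\alpha$ for the root decomposition. By~\cite[Theorem~11.7]{Kac}, $(y,y^*)>0$ for $0\ne y\in\fg_\alpha$. By the same theorem, each integrable highest weight module $L(\Lambda)$ with $\Lambda\in\fa^*$ has an inner product satisfying $\la xu,v\ra=\la u,x^*v\ra$.

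Let $C=\{h\in\fa\mid\alpha_i(h)\ge0\text{ for all }i\}$. For $J\subset I$, let $C_J$ be the face on which exactly the $\alpha_i$ with $i\in J$ vanish. By~\cite[Proposition~3.12]{Kac}, the Tits cone $X=WC$ is convex, the stabilizer of a point of $C_J$ is $W_J$, and the interior $X^\circ$ consists of the points of $X$ with finite stabilizer. We put
\[
C^{\rm s}=C\cap X^\circ=\bigcup_{W_J\text{ finite}}C_J .
\]
Fix any $d\in C_\varnothing$, and an element $\rho^\vee\in\fa$ with $\alpha_i(\rho^\vee)=1$ for all $i$. The letter $c$ denotes positive constants which may change from line to line.

\subsection{Kac--Moody groups and the twin building}

Choose a lattice $P\subset\fa^*$ of full rank which contains the $\alpha_i$ and takes integer values on the $h_i$. Choose a basis $\{\Lambda_j\}$ of $P$ consisting of regular dominant weights. (Extend a primitive regular dominant weight to a basis, and add a large multiple of it to the other basis vectors.) Let
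\[
V=\bigoplus_jL(\Lambda_j)=\bigoplus_{n\ge0}V_n .
\]
Here $V_n$, the part of \emph{depth} $n$, is the sum over $j$ of the weight spaces $L(\Lambda_j)_{\Lambda_j-\beta}$ with $\beta$ of height $n$. Both sums are orthogonal, and $\dim V_n<\infty$. Let $v_j$ be unit highest weight vectors. The algebra $\fg$ acts faithfully on $V$, since the kernel is an ideal meeting $\fh$ trivially.

The minimal Kac--Moody group $G\subset{\rm GL}(V)$ is generated by the torus $H={\rm Hom}(P,\F^\times)$ and the operators $\exp(te_i)$, $\exp(tf_i)$ for $t\in\F$. It acts on $\fg$ by conjugation, written $g\cdot x$, and preserves the form. We use the following standard facts~\cite{AB,Remy}. The group $G$ has a twin $BN$-pair with Borel subgroups $B^\pm=HU^\pm$ and standard parabolic subgroups $P_J^\pm$. It has Bruhat and Birkhoff decompositions. Moreover $U^\pm=U_{\pm\alpha_i}\ltimes U_i^\pm$, where $U_i^\pm$ is normalized by $L_i=\la H,U_{\alpha_i},U_{-\alpha_i}\ra$.

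Let $T={\rm Hom}(P,\{t\in\F\mid |t|=1\})$. Let $K_J$ be generated by $T$ and the $\exp(te_i-\bar tf_i)$ with $i\in J$, and put $K=K_I$, $K_i=K_{\{i\}}$. The group $K$ acts unitarily on $V$, preserves $\fk$ and $\fp$, and contains representatives of all elements of $W$. The Iwasawa decomposition of ${\rm SL}_2(\F)$ gives $P_i^\pm=K_iB^\pm$, and hence $P_J^\pm=K_JB^\pm$. A unitary element of $B^\pm$ preserves each $V_n$, so it lies in $T$. Therefore $G/B^\pm=K/T$ and $K\cap P_J^\pm=K_J$.

We use the conical realization of the two buildings,
\begin{equation}\label{building}
\cB^\pm=(K/T\times C)/{\sim},
\end{equation}
where $(gT,h)\sim(g'T,h')$ means that $h=h'\in C_J$ and $g^{-1}g'\in K_J$ for some $J$. When $A$ is invertible, passing to rays gives the usual simplicial realization.

\subsection{The completed unitary form}

Choose a basis of $\fa$ in which $(\cdot,\cdot)$ is diagonal with entries $\pm1$, and declare it orthonormal. Let $\hp$ be the real Hilbert space obtained by completing $\fp$ for the norm
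\[
\|x\|^2=\|x_0\|^2+\sum_{\alpha\in\Phi}(x_\alpha,x_\alpha^*).
\]
The invariant form is represented by an orthogonal involution of $\hp$, and
\begin{equation}\label{norm}
\|x\|=\sup_{\|y\|\le1}(x,y),\qquad \|x\|^2\le(x,x)+2\|x_0\|^2 .
\end{equation}
Let $g$ be a linear bijection of $\fp$ or $\hp$ preserving the form. Since $(g^{-1}x,h)=(x,gh)$, we have $\|(g^{-1}x)_0\|\le\|g|_\fa\|\,\|x\|$. By~\eqref{norm}, $g^{-1}$ is bounded, and so is $g$ by symmetry. More precisely,
\begin{equation}\label{opnorm}
\|g\|^2=\|g^{-1}\|^2\le1+2\|g|_\fa\|^2 .
\end{equation}
Let ${\rm O}(\hp)$ be the group of these operators, with the strong operator topology. Since $\dim\fa<\infty$, the operator norm is locally bounded on it. Hence ${\rm O}(\hp)$ is a metrizable topological group acting continuously on $\hp$. Let $\cH$ be the Hilbert completion of $V$, and give its unitary group ${\rm U}(\cH)$ the strong topology as well.

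\begin{Definition}
The group $\hK$ is the closure of $K$ in ${\rm U}(\cH)\times{\rm O}(\hp)$. The \emph{completed buildings} are the quotient spaces
\[
\hB^\pm=\big(\hK/T\times C^{\rm s}\big)/{\sim},
\]
with $\sim$ as in~\eqref{building}. For $g\in\hK$, the symbol $\|g\|$ always means the operator norm on $\hp$.
\end{Definition}

\section{The Tits cone and the cone $\Omega$}

The following inequality is the easy half of the convexity theorem of Kac and Peterson~\cite{KP}.

\begin{Lemma}\label{KP}
For $g\in\hK$ and $h,z\in C$ we have $(g\cdot h,z)\le(h,z)$. In particular, $g\cdot h\in C$ implies $g\cdot h=h$.
\end{Lemma}

\begin{proof}
By continuity and homogeneity we may assume that $g\in K$ and that $z$ is a dominant weight $\Lambda\in P$. A word in the generators representing $g$ defines a unitary operator $u$ on $L(\Lambda)$ with $uxu^{-1}=g\cdot x$. For a unit highest weight vector $v$,
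\[
(g\cdot h,z)=\la(g\cdot h)v,v\ra=\la hu^{-1}v,u^{-1}v\ra\le\Lambda(h).
\]
For the last assertion apply the inequality to $g$ and $g^{-1}$, and use that $C$ spans $\fa$.
\end{proof}

\begin{Lemma}\label{gd}
We have $\|g\|\le c(1+\|g\cdot d\|)$ for all $g\in\hK$.
\end{Lemma}

\begin{proof}
The bilinear form $b(h,z)=(h-g\cdot h,z)$ on $\fa$ is nonnegative on $C\times C$. Choose $\eps>0$ so that $d+\eps z\in C$ whenever $z\in\fa$ and $\|z\|\le1$. For unit vectors $z,z'\in\fa$, add the inequalities $b(d+\eps z,d+\eps z')\ge0$ and $b(d-\eps z,d-\eps z')\ge0$. Doing the same with $-z$ in place of $z$, we obtain $|b(z,z')|\le\eps^{-2}b(d,d)$. Thus $\|(g\cdot z)_0\|\le c(1+\|g\cdot d\|)$. Now use~\eqref{norm} and~\eqref{opnorm}.
\end{proof}

\begin{Definition}
For $x\in\hp$ put
\[
\sigma(x)=\sup_{k\in K}(x,k\cdot d)=\sup_{g\in\hK}(g\cdot x,d).
\]
Let $\Omega$ be the set of points having a neighbourhood on which $\sigma$ is bounded above.
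\end{Definition}

The function $\sigma$ is convex, positively homogeneous and $\hK$-invariant. Hence $\Omega$ is an open convex $\hK$-invariant cone. The next lemma will be used repeatedly.

\begin{Lemma}\label{bounded}
Each $x\in\Omega$ is the centre of a closed ball $D\subset\Omega$ of positive radius with the following property. For every $t\in\R$ there are a number $L$ and a closed bounded subset $Z$ of $\hp$, contained in $\Omega$, such that
\[
y\in D,\quad g\in\hK,\quad (g\cdot y,d)\ge t\qquad\Longrightarrow\qquad\|g\|\le L,\quad g\cdot y\in Z .
\]
\end{Lemma}

\begin{proof}
Suppose $\sigma\le M$ on the closed ball of radius $2r$ about $x$, and let $D$ have radius $r$. For $y\in D$ and $\|z\|\le r$ we have $(y+z,g^{-1}\cdot d)\le M$. Therefore
\begin{equation}\label{coercive}
(g\cdot y,d)+r\|g^{-1}\cdot d\|\le M .
\end{equation}
Lemma~\ref{gd} now gives $L$. By invariance, $\sigma\le M$ on the ball of radius $r/L$ about each of the points $g\cdot y$ in question. So the closure $Z$ of the set of these points lies in $\Omega$.
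\end{proof}

\begin{Lemma}\label{section}
We have $\Omega\cap\fa=X^\circ$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{KP}, $\sigma$ is finite on $X$. Let $h\in X^\circ$. By convexity, $\sigma\le M$ on some closed ball in $\fa$ of radius $r$ about $h$. This says that $(h,k\cdot d)+r\|(k\cdot d)_0\|\le M$ for all $k\in K$. By~\eqref{norm}, $\|k\cdot d\|\le\|d\|+2\|(k\cdot d)_0\|$. Hence $\sigma\le M+r\|d\|/2$ on the ball in $\hp$ of radius $r/2$ about $h$.

Conversely, let $h\in\Omega\cap\fa$. For a reduced word $w=w_{i_1}\cdots w_{i_n}$ we have
\[
d-wd=\sum_{m=1}^n\alpha_{i_m}(d)\,w_{i_1}\cdots w_{i_{m-1}}h_{i_m},
\]
and all the coroots on the right are positive. So $(d-wd,d)\ge cn$, and a bounded set contains $wd$ for only finitely many $w$. By~\eqref{coercive}, the function $w\mapsto(wh,d)$ attains its maximum, and does so at finitely many $w$. At such a $w$, comparison with $w_iw$ gives $\alpha_i(wh)\ge0$. Thus $h$ lies in $X$ and has finite stabilizer.
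\end{proof}

\section{Group actions of the unitary form and its completion}

\subsection{The Toda flow and closures of $K$-orbits}

Not every element of $\fk$ exponentiates in $K$, but every element can be realized to first order.

\begin{Lemma}\label{tangent}
For each $y\in\fk$ there is a curve $\gamma\colon\R\to K$ with $\gamma(0)=1$ such that, for every $x\in\fp$, the curve $\gamma(s)\cdot x$ is smooth and has derivative $[y,x]$ at $s=0$.
\end{Lemma}

\begin{proof}
Let $S$ consist of $\fk\cap\fh$ and the elements $te_i-\bar tf_i$. This set generates the real Lie algebra $\fk$. Indeed, the components of height $n$ of the $n$-fold brackets of the $te_i-\bar tf_i$ span the height $n$ part of $\fg$ over $\R$. Subtracting such brackets therefore lowers the top height of an element of $\fk$, until the element lies in $\fh$.

Each $z\in K\cdot S$ acts locally finitely on $\fg$, and $\exp(sz)\in K$. The real span of $K\cdot S$ is $K$-invariant. Differentiating inside finite-dimensional subspaces shows that it is invariant under ${\rm ad}\,S$, so it equals $\fk$. Write $y=y_1+\dots+y_m$ with $y_a\in K\cdot S$, and put $\gamma(s)=\exp(sy_1)\cdots\exp(sy_m)$. By local finiteness, $\gamma(s)\cdot x$ is a smooth curve in a finite-dimensional space, and it has the stated derivative.
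\end{proof}

\begin{Lemma}\label{lax}
Let $x(s)$, $0\le s\le s_1$, be a $C^1$ curve in $\Omega$ with $x(s)\in\fp$ and $x'(s)\in[\fk,x(s)]$ for all $s$. Then $x(s_1)$ lies in the closure of $K\cdot x(0)$.
\end{Lemma}

\begin{proof}
Consider the $K$-invariant function $f(y)=\inf_{k\in K}\|k\cdot y-x(s_1)\|$. Let $y$ vary in a ball $D$ as in Lemma~\ref{bounded}. Only those $k$ with $\|k\cdot y-x(s_1)\|\le\|y-x(s_1)\|$ matter for the infimum, and they satisfy $\|k\|\le L$ with $L$ independent of $y$. On $D$, therefore, $f$ is the infimum over $\{k\mid\|k\|\le L\}$ of $L$-Lipschitz functions. So $f$ is locally Lipschitz on $\Omega$.

Fix $s$. Lemma~\ref{tangent} gives a curve $\gamma$ in $K$ with $x(s+\eps)=\gamma(\eps)\cdot x(s)+o(\eps)$. Hence $f(x(s+\eps))=f(x(s))+o(\eps)$. Thus $f(x(s))$ has derivative zero everywhere, and $f(x(0))=f(x(s_1))=0$.
\end{proof}

\begin{Proposition}\label{toda}
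For every $x\in\Omega$ there are $h\in C^{\rm s}$ and $k_n\in K$ with $k_n\cdot h\to x$.
\end{Proposition}

\begin{proof}
Take $D$, $L$ and $Z$ from Lemma~\ref{bounded}, with $t=\inf_{y\in D}(y,d)-1$. Let $\fp^{(N)}$ be the finite-dimensional space of elements of $\fp$ whose components have heights in $[-N,N]$. Write $y=y_-+y_0+y_+$ for the triangular decomposition, and consider the Toda equation
\begin{equation}\label{todaeq}
y'=[y_+-y_-,y]=[y_+-y_-,y_0]+2[y_+,y_-].
\end{equation}
For $y\in\fp$ we have $y_+-y_-\in\fk$. The second expression shows that~\eqref{todaeq} defines a polynomial vector field on $\fp^{(N)}$. Invariance of the form gives
\begin{equation}\label{monotone}
(y',d)=(y_+-y_-,[y,d])=2\sum_{\alpha>0}\alpha(d)(y_\alpha,y_\alpha^*)\ge c\|y-y_0\|^2 .
\end{equation}

Let $y(s)$, $s\ge0$, be the maximal solution in $\Omega\cap\fp^{(N)}$ starting at a point $y(0)\in D\cap\fp^{(N)}$. By Lemma~\ref{lax}, $y(s)$ is a limit of points $k\cdot y(0)$. By~\eqref{monotone}, $(y(s),d)\ge t+1$. Hence we may take $\|k\|\le L$, and $y(s)\in Z$. The solution thus stays in the compact subset $Z\cap\fp^{(N)}$ of $\Omega$, and exists for all $s\ge0$. Since $(y(s),d)$ is bounded, \eqref{monotone} shows that the solution has a limit point in $Z\cap\fa$.

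Apply this to a sequence of initial points $x_n\in D\cap\fp$ converging to $x$. We obtain $z_n\in Z\cap\fa$ and $l_n\in K$ with $\|l_n\|\le L$ and $\|l_n\cdot x_n-z_n\|\to0$. Along a subsequence, $z_n\to z\in Z\cap\fa$. Since $\|l_n^{-1}\|\le L$, it follows that $l_n^{-1}\cdot z\to x$. By Lemma~\ref{section}, $z$ is $W$-conjugate to a point $h\in C^{\rm s}$.
\end{proof}

\subsection{The moment map}

Write $|v|$ for the norm of $\cH$. Let $\cE$ be the completion of $V$ for the norm
\[
|v|_1^2=\sum_n(n+1)\big|v^{(n)}\big|^2,\qquad v=\sum_nv^{(n)},\quad v^{(n)}\in V_n .
\]
The inclusion $\cE\subset\cH$ is compact. For $x\in\fp$ and $u,v\in V$, put $q_x(u,v)=\la xu,v\ra$ and $q_x(v)=q_x(v,v)$. Define the moment map $\mu\colon V\to\fp$ by $(\mu(v),x)=q_x(v)$. For $g\in K$ we have
\begin{equation}\label{equiv}
q_{g\cdot x}(gu,gv)=q_x(u,v),\qquad\mu(gv)=g\cdot\mu(v).
\end{equation}
The use of the Casimir operator in the next proof follows~\cite{KP}.

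\begin{Lemma}\label{moment}\leavevmode
\begin{enumerate}
\item We have $|q_x(u,v)|\le c\|x\|\,|u|_1|v|_1$. So $q$ extends to $\hp\times\cE\times\cE$, and $\mu$ extends to a continuous map $\cE\to\hp$.
\item The set $\mu(V)$ spans $\fp$.
\item For $h\in X^\circ$ and large $\kappa$, the form $\kappa|v|^2-q_h(v)$ is the square of an equivalent Hilbert norm on $\cE$. In particular, the eigenspaces of $h$ on $V$ are finite-dimensional.
\item For $k\in K$ we have $|kv|_1^2\le c\|k\|\,|v|_1^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may assume that $\F=\C$. By polarization it suffices to prove $\|\mu(v)\|\le c|v|_1^2$ for $v$ in a single summand $L(\Lambda)$. Let $\Theta=\sum x_a\otimes x^a$, summed over dual bases of $\fg$ compatible with the root decomposition. On $L(\Lambda)\otimes L(\Lambda)$ the Casimir operator equals $2(\Lambda+2\rho,\Lambda)+2\Theta$, where $\rho(h_i)=1$. This module is an orthogonal sum of modules $L(\lambda)$ with $\lambda\le2\Lambda$ dominant, and on $L(\lambda)$ the Casimir operator is $(\lambda+2\rho,\lambda)$~\cite[Sections~2.6 and~10.7]{Kac}. Now
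\[
(2\Lambda+2\rho,2\Lambda)-(\lambda+2\rho,\lambda)=(2\Lambda-\lambda,2\Lambda+\lambda+2\rho)\ge0 .
\]
Hence $\Theta\le(\Lambda,\Lambda)$, and
\[
(\mu(v),\mu(v))=\la\Theta(v\otimes v),v\otimes v\ra\le(\Lambda,\Lambda)|v|^4 .
\]
Weights grow at most linearly with the depth, so $\|\mu(v)_0\|\le c|v|_1^2$. Now apply~\eqref{norm}.

(2) By polarization, the span of $\mu(V)$ is spanned by the elements dual to the functionals $x\mapsto{\rm Re}\,q_x(u,v)$, with $u,v$ weight vectors. Each of these lies in $\fa$ or in some $\fp_\alpha$. The form is nondegenerate on each of these finite-dimensional spaces. So if the span were proper, some $0\ne x\in\fp$ would have $q_x=0$. This contradicts faithfulness.

(3) For small $\eps>0$ we have $h-\eps\rho^\vee\in X$. The set of weights of $V$ is $W$-invariant, so every element of $X$ is bounded above on it. Hence $-c(n+1)\le\lambda(h)\le c-\eps n$ for the weights $\lambda$ of $V_n$.

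(4) By (3), \eqref{equiv} and (1), we have $|kv|_1^2\le c\big(\kappa|v|^2-q_{k^{-1}\cdot d}(v)\big)\le c\|k\|\,|v|_1^2$.
\end{proof}

\subsection{A compactness property}

\begin{Proposition}\label{compact}\leavevmode
\begin{enumerate}
\item Let $h\in X^\circ$ and $g_n\in\hK$. If $g_n\cdot h$ converges in $\hp$, then a subsequence of $(g_n)$ converges in $\hK$.
\item Every $g\in\hK$ acts boundedly on $\cE$ and satisfies~\eqref{equiv} for $x\in\hp$ and $u,v\in\cE$. In particular, $g$ is determined by its action on $\cH$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Since $K$ is dense in the metrizable group $\hK$, we may assume $g_n=k_n\in K$. Let $y=\lim k_n\cdot h$. By Lemmas~\ref{bounded} and~\ref{moment}(4), the operators $k_n^{\pm1}$ are uniformly bounded on $\hp$ and on $\cE$. As $\cE\subset\cH$ is compact, we may pass to a subsequence for which $k_n^{\pm1}v$ converges in $\cH$ for every $v\in V$. Then $k_n^{\pm1}\to u^{\pm1}$ strongly on $\cH$, for some unitary operator $u$. The uniform bounds show that $u^{\pm1}$ are bounded on $\cE$, and that $k_n^{\pm1}v\to u^{\pm1}v$ weakly in $\cE$ for $v\in\cE$.

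We claim that this convergence is strong. Pass to the limit in $q_{k_n\cdot h}(k_nv',v)=q_h(v',k_n^{-1}v)$, using Lemma~\ref{moment}(1). This gives $q_y(uv',v)=q_h(v',u^{-1}v)$ for $v,v'\in\cE$. Taking $v'=u^{-1}v$, we find
\[
q_h(u^{-1}v)=q_y(v)=\lim q_{k_n\cdot h}(v)=\lim q_h(k_n^{-1}v).
\]
So in the Hilbert norm of Lemma~\ref{moment}(3), the norms of $k_n^{-1}v$ converge to the norm of the weak limit. Hence $k_n^{-1}v\to u^{-1}v$ in $\cE$. It follows that $k_nv-uv=k_n(u^{-1}-k_n^{-1})uv\to0$ in $\cE$ as well.

Therefore $k_n^{\pm1}\cdot\mu(v)=\mu(k_n^{\pm1}v)\to\mu(u^{\pm1}v)$. By Lemma~\ref{moment}(2) and the uniform bounds, $k_n$ and $k_n^{-1}$ converge strongly on $\hp$. The limits are mutually inverse and preserve the form. So $k_n$ converges in $\hK$.

(2) Apply the argument above, with $h=d$, to a sequence $k_n\to g$. The last assertion follows from~\eqref{equiv} and Lemma~\ref{moment}(2).
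\end{proof}

\section{Distance, codistance and stabilizers in the completion}\label{s:codist}

We regard elements of $G$ and $\hK$ as block matrices for the decomposition $V=\bigoplus V_n$. The group $G$ is closed under adjoints, so its elements have finitely many nonzero blocks in each row and column. They therefore act on both $V$ and $\widetilde V=\prod V_n$. The groups $U^\pm$ are block unitriangular. Let $\oU^\pm$ and $\oU_i^\pm$ be the closures of $U^\pm$ and $U_i^\pm$ for entrywise convergence. Then $\oU^+$ acts on $V$ and $\oU^-$ acts on $\widetilde V$, so
\[
\mathcal G=\oU^-G\,\oU^+
\]
is a well-defined set of linear maps $V\to\widetilde V$.

\begin{Lemma}\label{gauss}
Let $g\in\hK$ satisfy $\la gv_j,v_j\ra\ne0$ for all $j$. Then $g\in\oU^-H\oU^+$. If $g$ is also block diagonal, then $g\in T$.
\end{Lemma}

\begin{proof}
Let $k_n\to g$ with $k_n\in K$. An element of $B^-wB^+$ sends $v_1$ to a vector whose nonzero component of least depth has weight $w\Lambda_1$. Since $\Lambda_1$ is regular, $k_n=u_n^-t_nu_n^+\in U^-HU^+$ for large $n$. The numbers $t_n(\Lambda_j)=\la k_nv_j,v_j\ra$ have nonzero limits, so $t_n$ converges in $H$.

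The blocks of a product $k=u^-tu^+$ satisfy
\[
k_{pq}=\sum_{m\le\min(p,q)}u^-_{pm}\,t_{mm}\,u^+_{mq}.
\]
By induction on $m$, these equations express $u^-_{pm}$ and $u^+_{mq}$, for $p,q>m$, as continuous functions of $t$ and finitely many blocks of $k$. Hence $u_n^\pm$ converge entrywise, which proves the first assertion. If $g$ is block diagonal, the same induction gives $u^\pm=1$. Then $g$ is a unitary element of $H$.
\end{proof}

The chamber set $\hK/T$ is the disjoint union of the sets $gK/T$. Each of them inherits the Weyl distance of $\cB^+$, or of $\cB^-$, by translation. We denote the resulting buildings by $g\cB^\pm$.

\begin{Proposition}\label{city}
The codistance of $(\cB^+,\cB^-)$ extends to a $\hK$-invariant function on pairs of chambers of $\hB^+$ and $\hB^-$. This function makes $(g\cB^+,g'\cB^-)$ a twin building for all $g,g'\in\hK$.
\end{Proposition}

\begin{proof}
The group $U_i^+$ fixes $v_1$ and is normalized by $L_i$, so it fixes $f_iv_1$. Thus, if $u=\exp(te_i)u'$ with $u'\in U_i^+$, then $\la uf_iv_1,v_1\ra=t\Lambda_1(h_i)$. So $t$ depends continuously on $u$, and $\oU^+=U_{\alpha_i}\oU_i^+$. Taking adjoints gives $\oU^-=\oU_i^-U_{-\alpha_i}$. By continuity, $L_i$ normalizes $\oU_i^\pm$.

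For each $i$, any $x\in\mathcal G$ can therefore be written as $u^-\gamma u^+$ with $u^\pm\in\oU_i^\pm$ and $\gamma\in G$. For $l,l'\in L_i$ we then have
\begin{equation}\label{panel}
lxl'\in\oU_i^-\,(l\gamma l')\,\oU_i^+ .
\end{equation}
In particular $G\mathcal GG=\mathcal G$. By Lemma~\ref{gauss}, $\mathcal G$ contains a neighbourhood of $1$ in $\hK$. Since $K$ is dense, $\hK\subset\mathcal G$.

Define $\phi(u^-\gamma u^+)=w$ when $\gamma\in B^-wB^+$. This is well defined on $\mathcal G$, because $w\Lambda_1$ is the weight of the nonzero component of least depth in the image of $v_1$. Define the codistance from a negative chamber $g_1T$ to a positive chamber $g_2T$ to be $\phi(g_1^{-1}g_2)$, and in the other direction to be its inverse.

Apply~\eqref{panel} to $x=g_1^{-1}g_2$. For $k,k'\in K_i$, the codistance from $g_1kT$ to $g_2k'T$ is $\phi(k^{-1}\gamma k')$. This is the codistance from $kB^-$ to $\gamma k'B^+$ in the original twin building. So the new function is independent of representatives, and on each pair of $i$-panels it is a copy of the original codistance. Apart from symmetry, each twinning axiom~\cite[Definition~5.133]{AB} involves just one chamber and one panel. Hence the axioms hold.
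\end{proof}

\begin{Proposition}\label{stab}
Let $h\in C_J$. The stabilizer of $h$ in $K$ is $K_J$. If $W_J$ is finite, the stabilizer of $h$ in $\hK$ is also $K_J$.
\end{Proposition}

\begin{proof}
Clearly $K_J$ fixes $h$. Suppose $k\in K$ fixes $h$, and write $k=b\widetilde wb'$ with $b,b'\in B^+$ and $\widetilde w$ representing $w\in W$. Comparing Cartan components in $\widetilde wb'\cdot h=b^{-1}\cdot h$ gives $wh=h$. So $k\in K\cap P_J^+=K_J$.

Now let $W_J$ be finite and let $g\in\hK$ fix $h$. If $v\in V$ and $hv=\lambda v$, then~\eqref{equiv} gives $q_h(gv,v')=\lambda\la gv,v'\ra$ for all $v'\in V$. So $gv$ has components only in the finite-dimensional $\lambda$-eigenspace of $h$. The same applies to $g^{-1}$, and thus $gV=V$. By Lemma~\ref{moment}(2) and~\eqref{equiv}, $g$ preserves $\fp$, and $g\cdot x=gxg^{-1}$ on $V$ for $x\in\fp$.

It follows that $g\cdot\rho^\vee$ lies in the centralizer of $h$, which is the finite-dimensional reductive Levi subalgebra of type $J$. By the classical conjugacy theorem, after multiplying $g$ by an element of $K_J$ we have $g\cdot\rho^\vee\in\fa$ and $\alpha_i(g\cdot\rho^\vee)\ge0$ for $i\in J$. Then $g\cdot(h+\eps\rho^\vee)\in C$ for small $\eps>0$, and Lemma~\ref{KP} gives $g\cdot\rho^\vee=\rho^\vee$. Since $g$ also preserves each $L(\Lambda_j)$, it is block diagonal and preserves the lines $\F v_j$. By Lemma~\ref{gauss}, $g\in T$.
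\end{proof}

\section{The main embedding theorem}

\begin{Theorem}\label{main}
Let $A$ be any symmetrizable generalized Cartan matrix, let $\F=\R$ or $\C$, and put $\Psi^\pm(gT,h)=\pm g\cdot h$.
\begin{enumerate}
\item The maps $\Psi^\pm\colon\cB^\pm\to\fp$ are $K$-equivariant and injective, with images $\pm K\cdot X$. The set $K\cdot X^\circ$ is dense in the open convex cone $\Omega$, and the closure of $K\cdot X$ is $\overline\Omega$.
\item The maps $\Psi^\pm\colon\hB^\pm\to\pm\Omega$ are $\hK$-equivariant homeomorphisms. In particular $\Omega=\hK\cdot X^\circ$, and each $x\in\Omega$ is conjugate to exactly one point $\pi(x)\in C^{\rm s}$. The action of $\hK$ on $\Omega$ is proper.
\item The cone $\pm\Omega$ is the disjoint union of the dense sets $\pm gK\cdot X^\circ$, where $gK\in\hK/K$. These realize the faces of spherical type of the buildings $g\cB^\pm$. Every positive one of these buildings is twinned with every negative one, by a $\hK$-invariant codistance extending that of $(\cB^+,\cB^-)$.
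\item The action on $\Omega$ is polar with section $X^\circ$: every orbit meets $X^\circ$, and does so orthogonally, in the sense that for $h\in X^\circ$ there is a constant $c_h$ with
\[
\|(x-h)_0\|\le c_h\|x-h\|^2\qquad\text{for all }x\in\hK\cdot h .
\]
\item For $h\in C_\varnothing$, the orbit $\hK\cdot h$ is a real analytic submanifold of $\Omega$ with normal space $g\cdot\fa$ at $g\cdot h$. It is isoparametric in the following sense. For $z\in\fa$ the normal field $g\cdot h\mapsto g\cdot z$ is parallel, and its shape operator is the constant $-\alpha(z)/\alpha(h)$ on $g\cdot\fp_\alpha$, for every real or imaginary root $\alpha$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{indep}
Part (2) shows that $\Omega$ does not depend on the choice of $d\in C_\varnothing$.
\end{Remark}

\begin{proof}
It suffices to treat the positive sign.

\emph{Proof of }(1): The map is well defined and injective by Lemma~\ref{KP} and Proposition~\ref{stab}. Lemma~\ref{section} gives $K\cdot X^\circ\subset\Omega$, and Proposition~\ref{toda} gives density. Finally, $X^\circ$ is dense in $X$.

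\emph{Proof of }(2): The same results show that $\Psi^+\colon\hB^+\to\Omega$ is well defined and injective. It is clearly continuous and equivariant. Let $x\in\Omega$, and choose $k_n\cdot h\to x$ by Proposition~\ref{toda}. By Proposition~\ref{compact}, a subsequence of $(k_n)$ converges to some $g\in\hK$. Then $x=g\cdot h$, so $\Psi^+$ is surjective.

Suppose that $g_n\cdot z_n\to x\in\Omega$, with $z_n\in C^{\rm s}$. By Lemma~\ref{KP}, $(z_n,d)\ge(g_n\cdot z_n,d)$, which is bounded below. Apply Lemma~\ref{bounded} to the points $g_n\cdot z_n$ and the elements $g_n^{-1}$. It shows that $\|g_n\|$ is bounded and that $z_n$ stays in a compact subset of $\Omega\cap C=C^{\rm s}$. Along a subsequence $z_n\to h\in C^{\rm s}$, and then $g_n\cdot h\to x$. By Proposition~\ref{compact}, a further subsequence of $(g_n)$ converges. So the map $\hK\times C^{\rm s}\to\Omega$ is closed, and $\Psi^+$ is a homeomorphism.

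For properness, suppose $x_n\to x=g\cdot h$ and $g_n\cdot x_n\to y$ in $\Omega$. By Lemma~\ref{bounded}, $\|g_n\|$ is bounded, so $g_ng\cdot h\to y$. By Proposition~\ref{compact}, $(g_n)$ has a convergent subsequence.

\emph{Proof of }(3): The sets cover $\Omega$ by (2) and are dense by (1). They are disjoint because $\Psi^+$ is injective and $K_J\subset K$. The twinning is Proposition~\ref{city}.

\emph{Proof of }(4): We may assume $h\in C_J$ with $W_J$ finite. Then $W_JC$ contains a closed ball in $\fa$ of some radius $\eps>0$ about $h$. Let $x\in\hK\cdot h$. Since $W_J$ fixes $h$, Lemma~\ref{KP} gives $(x-h,z)\le0$ for all $z\in W_JC$. Taking the supremum over the ball and using $(x,x)=(h,h)$, we get
\[
\eps\|(x-h)_0\|\le(h-x,h)=\tfrac12(x-h,x-h)\le\tfrac12\|x-h\|^2 .
\]

\emph{Proof of }(5): By (2), $\pi$ is continuous. Fix $j$, and let $\cE_j\subset\cH_j$ be the completions of $L(\Lambda_j)$. By Lemma~\ref{moment}, for large $\kappa$ and all $x$ near $h$, the form $\kappa|v|^2-q_x(v)$ defines an isomorphism from $\cE_j$ to its antidual. This isomorphism is an affine function of $x$. Its inverse restricts to a compact self-adjoint operator $R_x$ on $\cH_j$, which is analytic in $x$. If $x=g\cdot\pi(x)$, then $R_x=g(\kappa-\pi(x))^{-1}g^{-1}$ by~\eqref{equiv}. So the largest eigenvalue of $R_x$ is simple and equals $(\kappa-\Lambda_j(\pi(x)))^{-1}$. A simple isolated eigenvalue varies analytically. Hence $\pi$ is analytic near $h$, and by invariance near the whole orbit.

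For $z\in C$, Lemma~\ref{KP} gives $(\pi(x),z)\ge(x,g\cdot z)$ on $\Omega$, with equality at $x=g\cdot h$. So the gradient $\xi_z$ of $(\pi(\cdot),z)$, taken with respect to the invariant form, satisfies $\xi_z(g\cdot h)=g\cdot z$. By linearity this holds for all $z\in\fa$. Thus $\pi$ is a submersion along the orbit $\pi^{-1}(h)$, and the normal spaces are as stated.

For $y\in\fg_\alpha$ we have $[y-y^*,z]=-\alpha(z)(y+y^*)$. Let $\gamma$ be the curve of Lemma~\ref{tangent} for $y-y^*$, and differentiate $\xi_z(\gamma(s)\cdot h)=\gamma(s)\cdot z$. This shows that the derivative of $\xi_z$ at $h$ is multiplication by $\alpha(z)/\alpha(h)$ on $\fp_\alpha$. These spaces span a dense subspace of the tangent space $\fa^\perp$. So the derivative of $\xi_z$ along the orbit is tangential, and the shape operator is as claimed. Equivariance gives the result at every point of the orbit.
\end{proof}

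\section{Sharpness of the main theorem}

\begin{Lemma}\label{jacobi}
Let $\delta$ be a positive imaginary root, and let $y\in\fg_\delta$ satisfy $(y,y^*)=1$. Let $x=h+\eps(y+y^*)$, with $h\in\fa$ and $\eps>0$. Then $x\notin K\cdot\fa$. If $\delta(h)=0$, then $x\notin\hK\cdot\fa$.
\end{Lemma}

\begin{proof}
We have $[y,y^*]=\delta$, $(\Lambda_1,\delta)>0$ and $(\delta,\delta)\le0$. Define $a_n\ge0$ by
\[
a_n^2=\sum_{m=0}^{n-1}(\Lambda_1-m\delta,\delta).
\]
Then $0=a_0<a_1<a_2<\cdots$ and $a_n\le cn$. The identity $y(y^*)^nv_1=a_n^2(y^*)^{n-1}v_1$ shows that the vectors $(y^*)^nv_1$ are nonzero. Their normalizations $u_n$ satisfy
\[
(y+y^*)u_n=a_{n+1}u_{n+1}+a_nu_{n-1}.
\]
So the vectors $x^nv_1$ are linearly independent. Elements of $K\cdot\fa$ act diagonalizably on $V$, and hence $x\notin K\cdot\fa$.

Suppose that $\delta(h)=0$ and $x=g\cdot z$, with $g\in\hK$ and $z\in\fa$. Choose a weight vector $v$ with $\la gv,v_1\ra=1$, and put $b_n=\la gv,u_n\ra$. Since $gv\in\cE$ and $u_n$ has depth at least $n$,
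\begin{equation}\label{energy}
\sum_n(n+1)|b_n|^2<\infty .
\end{equation}
By~\eqref{equiv}, $\la gv,xu_n\ra=\lambda b_n$, where $zv=\lambda v$. Hence $a_{n+1}b_{n+1}+a_nb_{n-1}=\tau b_n$ with $\tau=(\lambda-\Lambda_1(h))/\eps$. As $b_0=1$, all $b_n$ are real. Induction on $N$ gives an identity familiar from the theory of Jacobi matrices (compare~\cite{DN}):
\[
a_{N+1}^2\big(b_N^2+b_{N+1}^2\big)-\tau a_{N+1}b_Nb_{N+1}=\sum_{n=0}^N\big(a_{n+1}^2-a_n^2\big)b_n^2 .
\]
The right side is at least $a_1^2$. So $b_N^2+b_{N+1}^2\ge c(N+1)^{-2}$, which contradicts~\eqref{energy}.
\end{proof}

\begin{Theorem}\label{sharp}
Let $A$ be indecomposable and not of finite type.
\begin{enumerate}
\item The set $\Omega\cap\fp$ is not contained in $K\cdot\fa$.
\item The interior of $\hK\cdot\fa$ in $\hp$ is exactly $\Omega\cup-\Omega$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (1), apply Lemma~\ref{jacobi} with $h=d$ and $\eps$ small.

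For (2) we first produce enough imaginary roots. By~\cite[Theorem~4.3]{Kac} there is $\beta=\sum n_i\alpha_i$, with all $n_i$ positive integers, such that $\beta(h_i)\le0$ for all $i$. Let $\alpha$ be a positive imaginary root, and let $m\ge0$, $n\ge1$ be integers. For all $w\in W$ we have $w\alpha>0$ and $w\beta\ge\beta$. So every $W$-conjugate of $m\alpha+n\beta$ has all coefficients positive. A conjugate of least height is nonpositive on all $h_i$ and has connected support. By~\cite[Theorem~5.4]{Kac}, $m\alpha+n\beta$ is therefore an imaginary root.

Let $U$ be the interior of $\hK\cdot\fa$. It contains $\Omega\cup-\Omega$ by Theorem~\ref{main}. Since $U$ is invariant, it suffices to show that $U\cap\fa\subset X^\circ\cup-X^\circ$. By Lemma~\ref{jacobi}, no imaginary root vanishes anywhere on $U\cap\fa$.

Let $h\in U\cap\fa$. Changing its sign, we may assume $\beta(h)>0$. Suppose $\alpha(h)<0$ for a positive imaginary root $\alpha$. Then $(\alpha+t\beta)(h)=0$ for some $t>0$. For rational $t'$ close to $t$, the functional $\alpha+t'\beta$ vanishes somewhere on $U\cap\fa$. This is impossible, because a multiple of it is an imaginary root.

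Thus all positive imaginary roots are nonnegative on $h$. By~\cite[Proposition~5.8]{Kac}, this condition characterizes $\overline X$. The same reasoning applies to all points of $\fa$ near $h$. Since $X$ is convex, $h\in X^\circ$.
\end{proof}

\section{Special results in Lorentzian and hyperbolic type}

Call $A$ \emph{Lorentzian} if it is indecomposable and invertible, and the form on $\fa$ has signature $(\ell-1,1)$. Hyperbolic matrices are Lorentzian. By~\cite[Theorem~4.3]{Kac} and Remark~\ref{indep}, we may then take $d=-\sum c_ih_i\in C_\varnothing$ with all $c_i>0$. This gives $(d,d)<0$. Put
\[
\cL=\{x\in\hp\mid(x,x)<0,\ (x,d)<0\},\qquad\mathbb H^\infty=\{x\in\cL\mid(x,x)=-1\}.
\]
With the metric $\cosh{\rm dist}(x,y)=-(x,y)$, the set $\mathbb H^\infty$ is the separable infinite-dimensional real hyperbolic space.

\begin{Theorem}\label{hyp}
If $A$ is Lorentzian, then $\cL\subset\Omega$, so every timelike vector of $\hp$ is $\hK$-conjugate into $\fa$. If $A$ is hyperbolic, then $\Omega=\cL$, and the following hold.
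\begin{enumerate}
\item The images $\pm K\cdot X$ of the two buildings meet the hyperboloids $\pm\mathbb H^\infty$ in dense subsets.
\item Let $\Delta=C\cap\mathbb H^\infty$ be the Coxeter simplex without its ideal vertices. Then $\Psi^+$ restricts to a homeomorphism
\[
\big(\hK/T\times\Delta\big)/{\sim}\ \longrightarrow\ \mathbb H^\infty .
\]
\item The isometric action of $\hK$ on $\mathbb H^\infty$ is proper and polar, with section $\fa\cap\mathbb H^\infty\cong\mathbb H^{\ell-1}$. Its orbit space is isometric to $\Delta$.
\item The interior of $\hK\cdot\fa$ is exactly the set of timelike vectors.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma~\ref{KP}, $\hK\cdot d\subset\cL$, so $\hK$ preserves $\cL$. Any two vectors of $\cL$ have negative product. Hence $\sigma\le0$ on the open set $\cL$, and $\cL\subset\Omega$.

Let $A$ be hyperbolic. The cone $C$ is generated by the basis $\{\varpi_i\}$ dual to $\{\alpha_i\}$. The orthogonal complement of $\varpi_i$ in $\fa$ is spanned by the $h_j$ with $j\ne i$, and the form is positive semidefinite there. So $(\varpi_i,\varpi_i)\le0$. Also $(\varpi_i,d)<0$. Thus $X\subset\overline{\cL}$, whence $X^\circ\subset\cL$ and $\Omega=\hK\cdot X^\circ\subset\cL$.

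The numbered assertions now follow from Theorems~\ref{main} and~\ref{sharp}. For the orbit space, Lemma~\ref{KP} gives ${\rm dist}(g\cdot h,h')\ge{\rm dist}(h,h')$ for all $h,h'\in\Delta$ and $g\in\hK$.
\end{proof}

For $\F=\C$, the sets in (1) are, after multiplication by $\sqrt{-1}$, the sets $\mathfrak H^\pm_{-1}$ of~\cite{CFF}. Part (1) therefore says that the embedding of~\cite[Theorem~6.1]{CFF} has dense image in the hyperboloid of $\fk$, for the hyperbolic metric. This statement involves no completion.

\begin{Remark}
For hyperbolic $A$ one can also read off the null rays in $\pm K\cdot X$, as anticipated in~\cite[Section~6]{CFF}. They are exactly the $K$-conjugates of the rays through isotropic roots. Indeed, a sum of two nonproportional vectors of $\overline{\cL}$ is timelike, so a null vector of $C$ is a multiple of a single $\varpi_i$. A null $\varpi_i$ spans the radical of its orthogonal complement, so it is proportional to the null root of an affine subdiagram. Conversely, every imaginary root lies in $\pm X$~\cite[Proposition~5.2]{Kac}.
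\end{Remark}

\begin{Remark}
In rank $2$ the building is a tree, and this tree is dense in $\mathbb H^\infty$. The orbit space is a compact interval. By Theorem~\ref{main}(5), the principal orbits are homogeneous hypersurfaces with infinitely many distinct constant principal curvatures, one for each line spanned by a root.
\end{Remark}

\section{Conclusion and further directions}

The description of a building as the space of all directions, known in finite and affine type, holds on the cone $\Omega$ for every symmetrizable Kac--Moody algebra. For $E_{10}$ over $\R$, for example, it gives a normal form for every timelike vector in the completion of $\fg/\fk$.

Several questions are not addressed here. We have not classified the $\hK$-orbits outside $\Omega\cup-\Omega$, where Lemma~\ref{jacobi} shows that conjugacy into $\fa$ can fail. We have treated $\hK$ only as a topological group, and we have not considered real forms other than the split one. It would also be of interest to integrate Theorem~\ref{main} to a completion of the symmetric spaces of~\cite{FHHK,KV} in which $\Omega$ is the cone of future directions.

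\end{document}
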